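# Missing Information Determines the Speed of Data Augmentation to Within Half an Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract**

Data augmentation (DA) schemes are often chosen by the EM criterion, which prefers the scheme with less missing Fisher information. The criterion rests on a normal approximation. We determine how far it holds without one. For a log-concave posterior and an exponential-family augmentation, the relaxation time of the sampler lies between $C+\frac12$ and $C+1$, where $C$ is the Poincaré constant of the posterior in the missing-information metric. Moreover, the integrated autocorrelation time of every function exceeds that of the associated Langevin diffusion by between zero and one. The constants are optimal and do not depend on the dimension or the sample size. It follows that any regular scheme with uniformly less missing information has a relaxation time at most half an iteration longer, and this margin cannot be reduced. We also show that the geometric rate of a DA algorithm with arbitrary latent variables never exceeds the largest EM fraction of missing information. This gives the exact rate for conjugate exponential families in any dimension, whenever the mean parameter has finite prior variance.

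*Keywords: data augmentation, EM criterion, exponential families, fraction of missing information, Gibbs sampler, Poincaré inequality*

## 1 Introduction

### 1.1 Motivation

This paper concerns the relation between the two standard algorithms built on latent variables: the EM algorithm (Dempster et al., 1977) and the DA algorithm (Tanner and Wong, 1987). The local rate of EM is a ratio of information matrices. The rate of DA is a squared maximal correlation (Liu et al., 1994), which can rarely be computed.

For this reason Meng and van Dyk (1999) and van Dyk and Meng (2001) proposed selecting a DA scheme by minimizing the augmented Fisher information. This *EM criterion* has produced many efficient samplers, but it is understood as an approximation (van Dyk and Meng, 2010, Section 4.1). To our knowledge, two basic questions have remained open outside the normal case. Does Fisher information determine the speed of DA? Does less missing information imply a faster sampler?

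We answer both questions, with optimal constants, for log-concave posteriors. First, the missing information of an exponential-family scheme locates its relaxation time in an interval of length $\frac12$. Second, a scheme with less missing information can be slower than an exponential-family scheme, but never by more than half an iteration. Examples show that the information must be compared on the whole parameter space, and that the exponential-family assumption cannot simply be dropped.

### 1.2 Convergence rates for data augmentation

For normal targets the rate of the Gibbs sampler is explicit (Amit, 1991; Roberts and Sahu, 1997). Sahu and Roberts (1999) used a normal approximation to identify it with the rate of EM. Diaconis et al. (2008, 2010) analyzed one-parameter exponential families with conjugate priors, by orthogonal polynomials and by monotone coupling. Ascolani and Zanella (2024) obtained large-sample mixing bounds for hierarchical models, and Ascolani et al. (2024) proved entropy contraction under joint strong log-concavity. Papaspiliopoulos and Roberts (2008) showed that tail behaviour can destroy geometric convergence. For EM itself, Kunstner et al. (2021) derived non-asymptotic rates from a uniform bound on the fraction of missing information.

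The closest results concern the proximal sampler, which is the DA algorithm whose latent variable is the parameter plus Gaussian noise. For this scheme Chen et al. (2022) proved the upper bound $C+1$. For log-concave targets, Klartag and Ordentlich (2024) showed that the rate is at least $e^{-1/C}$; see also Klartag and Putterman (2023). For Gaussian noise this is slightly stronger than our lower bound on the relaxation time. Li and Zadik (2026) treat other entropy functionals for the same noise. Gu et al. (2026) extended the upper bound $C+1$ to latent variables drawn from exponential tilts of a log-concave Lebesgue density.

Our upper bound extends that of Gu et al. (2026) to all regular latent distributions and to individual functions. It is a short consequence of the Cramér–Rao inequality. The main contribution is the matching lower bound. The Gaussian argument runs along the heat flow, which has no counterpart for latent variables that are, for instance, truncated or binary. We use instead a second-order form of the inequality of Brascamp and Lieb (1976), adapted to the Hessian structure of the complete-data model.

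Section 2 fixes the setting and Section 3 states the two bounds. Section 4 settles the validity of the EM criterion, and Section 5 compares the rates of DA and EM. Examples follow in Section 6 and a discussion in Section 7. Proofs are collected in the Appendix.

## 2 Data Augmentation and Missing Information

### 2.1 Model setting

The observed data are fixed and omitted from the notation. The posterior $\pi$ is a smooth positive probability density on an open convex set $\Theta\subseteq\mathbb R^d$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and $L_0^2$ for its mean-zero functions.

An *augmentation scheme* is a conditional density $p(z|\theta)$ with respect to a $\sigma$-finite measure $\mu$. The latent variable $z$ may be discrete or continuous.

**Definition 2.1.** A scheme is **regular** if $\theta\mapsto\sqrt{p(\cdot|\theta)}$ is continuously differentiable as a map into $L^2(\mu)$. Its missing, observed and augmented information matrices are
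$$
I_{\rm mis}=4\int\nabla\sqrt p\,(\nabla\sqrt p)^T\,d\mu,\qquad I_{\rm obs}=-\nabla^2\log\pi,\qquad I_{\rm aug}=I_{\rm obs}+I_{\rm mis}.
$$

All three are functions of $\theta$. At an interior mode, the largest eigenvalue of $I_{\rm aug}^{-1}I_{\rm mis}$ is the rate of EM. Since $I_{\rm obs}$ does not depend on the scheme, ordering schemes by $I_{\rm aug}$ is the same as ordering them by $I_{\rm mis}$.

**Definition 2.2.** A scheme is **exponential** if, for a suitable choice of $\mu$,
$$
\pi(\theta)\,p(z|\theta)=\exp\{\theta^TT(z)-A(\theta)\},\tag{2.1}
$$
where $A$ is smooth and $\nabla^2A\succ0$.

This covers complete-data exponential families in their natural parameters, with flat, normal, conjugate or other smooth log-concave priors. Put $\psi(\theta)=\log\int e^{\theta^TT}d\mu$. Then $\pi=e^{\psi-A}$, the scheme is regular, $I_{\rm mis}=\nabla^2\psi$ and $I_{\rm aug}=\nabla^2A$.

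### 2.2 An overview of the DA algorithm

One iteration draws $Z$ given $\theta$, and then a new $\theta$ given $Z$. The transition operator
$$
Pf(\theta)=\mathbb E\big[\,\mathbb E\{f(\theta)\,|\,Z\}\,\big|\,\theta\,\big]
$$
is self-adjoint on $L^2(\pi)$, with spectrum in $[0,1]$. Its Dirichlet form is
$$
\mathcal D(f)=\langle f,(1-P)f\rangle=\min_c\,\mathbb E\{f(\theta)-c(Z)\}^2 .
$$
The *geometric rate* $\rho$ is the norm of $P$ on $L_0^2$. It equals the supremum of the squared correlations between functions of $\theta$ and functions of $Z$. The *relaxation time* is $t_{\rm rel}=1/(1-\rho)$.

For $f\in L_0^2$ let
$$
S(f)=\sum_{k\ge0}\langle f,P^kf\rangle,\qquad \sigma^2_{\rm DA}(f)=2S(f)-\|f\|^2 .
$$
Thus $\sigma^2_{\rm DA}(f)$ is the asymptotic variance of ergodic averages, and $\sigma^2_{\rm DA}(f)/\|f\|^2$ is the integrated autocorrelation time. By the spectral theorem, $t_{\rm rel}=\sup_fS(f)/\|f\|^2$. Infinite values are allowed throughout.

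### 2.3 The missing-information geometry

For a positive semidefinite matrix $I$, put $|\xi|^2_{I^{-1}}=\sup_a(2a^T\xi-a^TIa)$. This equals $\xi^TI^{-1}\xi$ when $I$ is invertible.

**Definition 2.3.** For bounded $u\in C^1(\Theta)$ and for $f\in L^2_0$, define
$$
\mathcal E(u)=\int|\nabla u|^2_{I_{\rm mis}^{-1}}\,d\pi,\qquad H(f)=\sup_u\{2\langle f,u\rangle-\mathcal E(u)\},\qquad C=\sup_f\frac{H(f)}{\|f\|^2},
$$
and set $\sigma^2_{\rm L}(f)=2H(f)$.

Equivalently, $C$ is the best constant in the Poincaré inequality $\mathrm{Var}_\pi(u)\le C\,\mathcal E(u)$, over all $u$ with $\mathcal E(u)<\infty$. These quantities depend on the scheme only through $I_{\rm mis}$.

They also have an interpretation, which the proofs do not use. When $I_{\rm mis}\succ0$, the form $\mathcal E$ belongs to the Langevin diffusion with generator $\pi^{-1}\mathrm{div}(\pi I_{\rm mis}^{-1}\nabla\,\cdot\,)$, reflected at the boundary. Its relaxation time is $C$ and its asymptotic variance is $\sigma^2_{\rm L}(f)$.

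## 3 Two-Sided Bounds

**Proposition 3.1.** *For every regular scheme and every $f\in L_0^2$,*
$$
S(f)\le\|f\|^2+H(f).
$$
*In particular, $t_{\rm rel}\le C+1$.*

The proof is in Appendix A.1.

**Proposition 3.2.** *Suppose that the scheme is exponential and that $I_{\rm mis}\preceq R\,I_{\rm aug}$ on $\Theta$ for some $R>0$. Then, for every $f\in L_0^2$,*
$$
S(f)\ge\frac{\|f\|^2+2H(f)}{1+R}.
$$
*In particular, $t_{\rm rel}\ge(1+2C)/(1+R)$.*

The proof is in Appendices A.2 and A.3.

Proposition 3.2 allows $R>1$, so the posterior may be multimodal. The choice $R=1$ is admissible exactly when $I_{\rm obs}\succeq0$, that is, when $\pi$ is log-concave. Combining the two propositions in this case gives the main result.

**Theorem 3.3.** *If $\pi$ is log-concave and the scheme is exponential, then*
$$
C+\tfrac12\;\le\;t_{\rm rel}\;\le\;C+1,\tag{3.1}
$$
*and, for every $f\in L_0^2$,*
$$
\sigma^2_{\rm L}(f)\;\le\;\sigma^2_{\rm DA}(f)\;\le\;\sigma^2_{\rm L}(f)+\mathrm{Var}_\pi(f).\tag{3.2}
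$$
*In particular, the sampler has a spectral gap if and only if $C<\infty$.*

Neither constant in (3.1) can be improved. The upper bound is attained in Section 6.1, and the lower bound is approached in Proposition 4.2. Since (3.2) implies (3.1), its additive terms are optimal as well.

## 4 Validity of the EM Criterion

### 4.1 Comparison of two schemes

**Proposition 4.1.** *Let $\pi$ be log-concave. Let scheme 1 be regular and scheme 2 exponential, with $I^{(1)}_{\rm aug}\preceq I^{(2)}_{\rm aug}$ on $\Theta$. Then*
$$
t^{(1)}_{\rm rel}\le t^{(2)}_{\rm rel}+\tfrac12,\qquad \sigma^2_{\rm DA,1}(f)\le\sigma^2_{\rm DA,2}(f)+\mathrm{Var}_\pi(f)\quad\text{for all } f\in L_0^2 .
$$

The proof is in Appendix B.1. No relation between the two latent variables is required, and they may live on different spaces.

### 4.2 Optimality of the margin

**Proposition 4.2.** *Let $\pi(\theta)=e^{-\theta}$ on $(0,\infty)$. For $n>0$ consider, in the shape–rate parametrization,*
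$$
\text{scheme 1: } Z|\theta\sim\mathrm{Gamma}(4n,\sqrt\theta),\qquad\text{scheme 2: } Z|\theta\sim\mathrm{Gamma}(n,\theta).
$$
*Both schemes have $I_{\rm mis}=n/\theta^2$, and scheme 2 is exponential. With $\lambda_n=\Gamma(n+\frac12)^2/\{\Gamma(n)\Gamma(n+1)\}$,*
$$
t^{(1)}_{\rm rel}\ge4n+1,\qquad 4n+\tfrac12\le C+\tfrac12\le t^{(2)}_{\rm rel}\le\frac1{1-\lambda_n}.
$$
*As $n\to\infty$, both $t^{(1)}_{\rm rel}-t^{(2)}_{\rm rel}$ and $t^{(2)}_{\rm rel}-C$ tend to $\frac12$.*

The proof is in Appendix B.2.

For $n=1$ we get $t^{(1)}_{\rm rel}\ge5$ and $t^{(2)}_{\rm rel}\le4.66$. Now increase the shape of scheme 2 slightly. Since $\lambda_n$ is continuous in $n$, the new scheme is still strictly faster than scheme 1, although it has strictly more missing information at every $\theta$. So the EM criterion does not order geometric rates exactly, and its worst-case error in the setting of Proposition 4.1 is precisely half an iteration.

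### 4.3 Role of the assumptions

The criterion is usually evaluated at the posterior mode. This is enough when the two matrices $I_{\rm aug}$ are constant, but not in general.

**Proposition 4.3.** *Let $\pi$ be standard normal.*

*(i) For every $\varepsilon>0$ there is an exponential scheme with $I_{\rm mis}(0)=\varepsilon$ and $t_{\rm rel}=\infty$.*

*(ii) For every $K>0$ there is a regular scheme with $I_{\rm mis}\equiv K$ and $t_{\rm rel}\le2$.*

The proof is in Appendix B.3.

For comparison, the scheme $Z|\theta\sim\mathrm N(\theta,1/k)$ has $I_{\rm mis}\equiv k$ and $t_{\rm rel}=k+1$. By (i), Proposition 4.1 fails with any finite margin if the ordering is assumed only at the mode. By (ii), the same happens if scheme 2 is assumed only to be regular.

## 5 Comparison with the Rate of EM

The next result needs no exponential structure.

**Proposition 5.1.** *Let the scheme be regular and let $0<R<1$. Suppose that $I_{\rm aug}\succ0$ and $I_{\rm mis}\preceq R\,I_{\rm aug}$ on an open convex set $\Theta_0\subseteq\Theta$ with $\pi(\Theta_0)=1-\eta>0$.*

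*(i) If $\Theta_0=\Theta$, then $\rho\le R$.*

*(ii) In general, for every initial distribution $\nu$ with $d\nu/d\pi\le M$ and every $k\ge0$,*
$$
\chi^2(\nu P^k\,\|\,\pi)\le(M-1)R^k+\eta M^2 .
$$

The proof is in Appendix C.

Part (i) says that DA is never slower than the worst local rate of EM. Part (ii) requires the bound only where the posterior concentrates. Neither part involves the dimension or a normal approximation. Table 1 collects the bounds on the relaxation time.

| Scheme | Condition on $\Theta$ | Lower bound | Upper bound |
|---|---|---|---|
| Regular | None | $1$ | $C+1$ |
| Regular | $I_{\rm aug}\succ0$, $I_{\rm mis}\preceq RI_{\rm aug}$, $R<1$ | $1$ | $1/(1-R)$ |
| Exponential | $I_{\rm mis}\preceq RI_{\rm aug}$ | $(1+2C)/(1+R)$ | $C+1$ |
| Exponential | $\pi$ log-concave | $C+\frac12$ | $C+1$ |

*Table 1: Bounds on the relaxation time of the DA algorithm.*

## 6 Illustrative Examples

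### 6.1 Conjugate exponential families

Let $Z$ be the sum of $n$ observations from a minimal natural exponential family on $\mathbb R^d$, with cumulant function $\kappa$ and open natural parameter space $\Theta$. Take
$$
\pi(\theta)\propto\exp\{n_0(x_0^T\theta-\kappa(\theta))\},
$$
with $n_0>0$ and $x_0$ in the interior of the convex support. Then $I_{\rm mis}=n\nabla^2\kappa$ and $I_{\rm aug}=(n+n_0)\nabla^2\kappa$. Proposition 5.1 and its proof give $\rho\le n/(n+n_0)$ and $C\le n/n_0$.

By Diaconis and Ylvisaker (1979), $\mathbb E\{\nabla\kappa(\theta)|Z\}=(n_0x_0+Z)/(n_0+n)$. Hence $a^T(\nabla\kappa-x_0)$ is an eigenfunction of $P$ with eigenvalue $n/(n+n_0)$. If it has finite variance for some $a\ne0$, then
$$
\rho=\frac n{n+n_0},\qquad t_{\rm rel}=C+1 .
$$
The variance condition is automatic when the support is bounded. The formula therefore holds in every dimension for multinomial log-linear models, for Ising models, and for logistic regression with the conjugate prior of Chen and Ibrahim (2003).

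### 6.2 Probit regression

Consider the sampler of Albert and Chib (1993), with design matrix $X$ and a normal prior with precision $Q$. The posterior is log-concave and the scheme is exponential, with
$$
I_{\rm aug}=X^TX+Q,\qquad I_{\rm mis}(\theta)=X^T\mathrm{diag}\{\mathrm{Var}(Z_i|\theta)\}X,
$$
where the $Z_i$ are the truncated normal latent variables. Theorem 3.3 therefore holds for every design and every response vector. By Proposition 4.1, an exponential scheme with $I_{\rm aug}\succeq X^TX+Q$ cannot shorten the relaxation time by more than half an iteration.

### 6.3 Emission tomography

Let the counts $y_i$ be independent Poisson variables with means $\sum_ja_{ij}\theta_j$, where $a_{ij}\ge0$ (Vardi et al., 1985). Give the intensities $\theta_j$ independent gamma priors with shape $\alpha>1$. The usual scheme allocates each count to a source. The allocation of $y_i$ is multinomial, with probabilities $p_{ij}\propto a_{ij}\theta_j$. Writing $Y=\max_j\sum_{i:a_{ij}>0}y_i$, we have
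$$
I_{\rm mis}\preceq\mathrm{diag}\Big(\sum_i y_ip_{ij}\,\theta_j^{-2}\Big)\preceq Y\,\mathrm{diag}(\theta_j^{-2}),\qquad I_{\rm obs}\succeq(\alpha-1)\,\mathrm{diag}(\theta_j^{-2}).
$$
Proposition 5.1 gives $t_{\rm rel}\le1+Y/(\alpha-1)$. The bound does not depend on the number of sources or on the conditioning of $(a_{ij})$.

## 7 Discussion

For log-concave posteriors and exponential schemes, missing information determines the relaxation time to within half an iteration, and every integrated autocorrelation time to within one. All other features of the latent distribution act inside these margins. The EM criterion is thus reliable in this setting at any sample size, provided it is checked uniformly in the parameter.

The upper bounds hold for all regular schemes, whereas the lower bound uses (2.1). It does not cover scale-mixture augmentations, in which the curvature of the complete-data posterior depends on the latent variable. Proposition 4.3(ii) shows that some structural assumption will be needed there as well. Finally, our comparisons count iterations, and the cost of an iteration must be weighed separately.

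# Appendix

## A Proofs of the Two-Sided Bounds

### A.1 Proof of Proposition 3.1

Let $g(z)$ be bounded and put $m_g(\theta)=\mathbb E\{g(Z)|\theta\}$. By regularity, $m_g$ is a bounded $C^1$ function, and $\int\sqrt p\,\nabla\sqrt p\,d\mu=0$. For every $a\in\mathbb R^d$, the Cauchy–Schwarz inequality gives the Cramér–Rao bound
$$
a^T\nabla m_g=2\int(g-m_g)\sqrt p\;a^T\nabla\sqrt p\,d\mu\le\{\mathrm{Var}(g|\theta)\;a^TI_{\rm mis}a\}^{1/2}.
$$
Hence $|\nabla m_g|^2_{I_{\rm mis}^{-1}}\le\mathrm{Var}(g|\theta)$. Taking $u=m_g$ in the definition of $H$ gives
$$
2\langle f,m_g\rangle-\{\mathbb Eg(Z)^2-\|m_g\|^2\}\le H(f).
$$
By continuity, this inequality holds for every square-integrable $g(Z)$.

Take $g=\mathbb E\{w(\theta)|Z\}$ with $w=(1-sP)^{-1}f$ and $0<s<1$. Then $m_g=Pw$ and $\mathbb Eg^2=\langle w,Pw\rangle$. If $e_f$ is the spectral measure of $f$, the left side equals
$$
\int_0^1\Big\{\frac{2x}{1-sx}-\frac{x(1-x)}{(1-sx)^2}\Big\}e_f(dx)\;\ge\;\int_0^1\frac{x}{1-sx}\,e_f(dx)=\sum_{k\ge1}s^{k-1}\langle f,P^kf\rangle .
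$$
Letting $s\uparrow1$ gives $S(f)-\|f\|^2\le H(f)$. $\square$

### A.2 A second-order Brascamp–Lieb inequality

Let $\Omega$ be a bounded open convex set with smooth boundary and outward unit normal $N$. The second fundamental form $\mathrm{II}(v,v)=v^T\partial_vN$ is nonnegative on tangent vectors. For a vector field $v$, let $J_v=(\partial_jv_i)_{i,j}$ be its Jacobian.

The first lemma is the classical Bochner–Reilly identity (see Kolesnikov and Milman, 2017). We prove it because we apply it to fields that are not gradients.

**Lemma A.1.** *Let $V$ and $v$ be smooth on $\overline\Omega$, with $v^TN=0$ on $\partial\Omega$. Put $q=e^{-V}$ and $\delta v=-q^{-1}\mathrm{div}(qv)$. Then*
$$
\int_\Omega u\,(\delta v)\,q=\int_\Omega v^T\nabla u\;q\qquad\text{for } u\in C^1(\overline\Omega),\tag{A.1}
$$
$$
\int_\Omega(\delta v)^2q=\int_\Omega\{v^T\nabla^2V\,v+\mathrm{tr}(J_v^2)\}\,q+\int_{\partial\Omega}\mathrm{II}(v,v)\,q.\tag{A.2}
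$$

*Proof.* Equation (A.1) is the divergence theorem. Differentiating $\delta v=v^T\nabla V-\mathrm{div}\,v$ gives
$$
v^T\nabla(\delta v)=v^T\nabla^2V\,v+\mathrm{tr}(J_v^2)+\delta(J_vv).
$$
Integrate this against $q$. By (A.1) with $u=\delta v$, the left side gives $\int(\delta v)^2q$. The last term gives $-\int_{\partial\Omega}N^TJ_vv\;q$. Differentiating $v^TN=0$ in the tangent direction $v$ shows that $N^TJ_vv=-\mathrm{II}(v,v)$. $\square$

We also use the standard solvability of the Neumann problem (Taylor, 2011, Chapter 5). If $a$ is a smooth positive definite matrix field on $\overline\Omega$, and $F$ is smooth on $\overline\Omega$ with $\int_\Omega F=0$, then
$$
-\mathrm{div}(a\nabla\varphi)=F\ \text{ in }\Omega,\qquad N^Ta\nabla\varphi=0\ \text{ on }\partial\Omega\tag{A.3}
$$
has a solution that is smooth on $\overline\Omega$.

**Lemma A.2.** *Under the assumptions of Proposition 3.2, put $W=R\,I_{\rm aug}+I_{\rm mis}$. For every bounded $u\in C^1(\Theta)$ and every $w\in L^2(\pi)$,*
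$$
\mathcal D(u+w)\le(1+R)\int\big(\nabla u^TW^{-1}\nabla u+w^2\big)\,d\pi.\tag{A.4}
$$

*Proof.* Write $G=\nabla^2A$ and $g=u+w$. Fix $\Omega$ as above with $\overline\Omega\subset\Theta$. Steps 1–4 prove the inequality on $\Omega$ for a latent variable with finitely many values. Step 5 removes both restrictions.

Consider finitely many functions $q_z=c_z\exp\{\theta^Tt_z-A(\theta)\}$ with $c_z>0$, and put $q=\sum_zq_z$ and $p_z=q_z/q$. Let $\mathbb E_\theta$ denote averaging over $z$ with weights $p_z(\theta)$. With $s_z=t_z-\mathbb E_\theta t$ and $I=\mathbb E_\theta(ss^T)$, we have
$$
\nabla p_z=p_zs_z,\qquad-\nabla^2\log q_z=G,\qquad-\nabla^2\log q=G-I .
$$
Assume that $I\preceq RG$ on $\overline\Omega$, and for now let $W=RG+I$. We claim that
$$
D:=\sum_z\min_c\int_\Omega(g-c)^2q_z\;\le\;(1+R)\int_\Omega\big(\nabla u^TW^{-1}\nabla u+w^2\big)q\tag{A.5}
$$
for $u,w\in C^1(\Theta)$. By mollification, we may take $u$ and $w$ smooth on $\overline\Omega$.

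*Step 1: choice of vector fields.* Let $h_z$ be $g$ minus its $q_z$-weighted mean on $\Omega$, so that $D=\sum_z\int h_z^2q_z$. Solve (A.3) with $a=q_zG^{-1}$ and $F=h_zq_z$, and put $v_z=G^{-1}\nabla\varphi_z$. Then $v_z$ is tangent to $\partial\Omega$ and
$$
h_zq_z=-\mathrm{div}(q_zv_z).\tag{A.6}
$$
Differentiating $Gv_z=\nabla\varphi_z$ gives
$$
(GJ_{v_z})_{ij}=\partial_{ij}\varphi_z-\sum_k(\partial_{ijk}A)\,(v_z)_k .
$$
Thus $GJ_{v_z}$ is symmetric. This is where we use that $G$ is a Hessian.

For a square matrix $X$, let $|X|_G$ be the Frobenius norm of $G^{1/2}XG^{-1/2}$. Then $\mathrm{tr}(X^2)\le|X|_G^2$, with equality when $GX$ is symmetric. Applying (A.2) for each $z$ and summing, we get
$$
D=\int_\Omega\mathbb E_\theta\big(v^TGv+|J_v|_G^2\big)\,q+\int_{\partial\Omega}\mathbb E_\theta\,\mathrm{II}(v,v)\;q.\tag{A.7}
$$

*Step 2: averaging over the latent variable.* Define
$$
\bar v=\mathbb E_\theta v,\qquad M=\mathbb E_\theta J_v,\qquad B=\mathbb E_\theta\{(v-\bar v)s^T\}.
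$$
Since $\nabla p_z=p_zs_z$ and $\mathbb E_\theta s=0$, we have $J_{\bar v}=M+B$.

Put $x=G^{1/2}(v-\bar v)$ and $y=G^{-1/2}s$. The eigenvalues of $\mathbb E_\theta(yy^T)$ are at most $R$. By the Cauchy–Schwarz inequality, $|\mathbb E_\theta(x_iy)|^2\le R\,\mathbb E_\theta x_i^2$ for each $i$. Since $G^{1/2}BG^{-1/2}=\mathbb E_\theta(xy^T)$, summing over $i$ gives
$$
|B|_G^2\le R\,\{\mathbb E_\theta(v^TGv)-\bar v^TG\bar v\}.
$$
Insert this in (A.7), and apply Jensen's inequality to $|J_v|_G^2$ and to $\mathrm{II}(v,v)$. With $b=\int_{\partial\Omega}\mathrm{II}(\bar v,\bar v)\,q\ge0$, we obtain
$$
D\ge\int_\Omega\big(\bar v^TG\bar v+|M|_G^2+R^{-1}|B|_G^2\big)q+b.\tag{A.8}
$$

*Step 3: the marginal identity.* Let $\bar h=\mathbb E_\theta h$. Summing (A.6) gives $\bar hq=-\mathrm{div}(q\bar v)$, and $\bar v$ is tangent to $\partial\Omega$. Moreover,
$$
\mathrm{tr}(J_{\bar v}^2)\le(|M|_G+|B|_G)^2\le(1+R)\big(|M|_G^2+R^{-1}|B|_G^2\big).
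$$
Applying (A.2) to $q$ and $\bar v$ therefore gives
$$
\int_\Omega\bar h^2q\le\int_\Omega\Big\{\bar v^T(G-I)\bar v+(1+R)\big(|M|_G^2+R^{-1}|B|_G^2\big)\Big\}q+b .
$$
Subtracting this from $1+R$ times (A.8), and using $Rb\ge0$, we find
$$
\int_\Omega\big(\bar v^TW\bar v+\bar h^2\big)q\le(1+R)D.\tag{A.9}
$$

*Step 4: duality.* Each $h_z$ has $q_z$-mean zero, so (A.1) gives
$$
D=\sum_z\int_\Omega h_z\,g\,q_z=\int_\Omega\bar h\,(u+w)\,q=\int_\Omega\big(\bar v^T\nabla u+\bar hw\big)q .
$$
By the Cauchy–Schwarz inequality and (A.9),
$$
D^2\le(1+R)\,D\int_\Omega\big(\nabla u^TW^{-1}\nabla u+w^2\big)q .
$$
This proves (A.5).

*Step 5: approximation.* Return to the scheme (2.1), with $W=RG+I_{\rm mis}$, and suppose first that $w$ is bounded and $C^1$. Fix $\theta_0\in\Omega$ and let $\mathbb E_0$ be expectation under $p(\cdot|\theta_0)$. Put
$$
\ell(\theta,t)=\exp\{(\theta-\theta_0)^Tt+\psi(\theta_0)-A(\theta)\},\qquad\Phi(t)=\min_c\int_\Omega(g-c)^2\,\ell(\theta,t)\,d\theta .
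$$
Then $\pi(\theta)=\mathbb E_0\ell(\theta,T)$, the function $\Phi$ is continuous, and
$$
\mathcal D_\Omega(g):=\min_c\mathbb E\big[1_\Omega(\theta)\{g(\theta)-c(Z)\}^2\big]=\mathbb E_0\Phi(T).
$$

Let $T_k=k^{-1}\lfloor kT\rfloor\,1\{|T|\le k\}$, with the integer part taken coordinatewise. Each $T_k$ takes finitely many values, and $T_k\to T$. The variable
$$
(1+|T|^2)\sup_{\theta\in\overline\Omega}\exp\{(\theta-\theta_0)^TT\}
$$
is $\mathbb E_0$-integrable, because $\overline\Omega$ lies in the interior of the convex hull of finitely many points of $\Theta$. A constant multiple of it dominates $\Phi(T_k)$. It also dominates $\ell(\theta,T_k)$ and its first two $\theta$-derivatives, uniformly on $\overline\Omega$.

By dominated convergence, $\mathbb E_0\Phi(T_k)\to\mathcal D_\Omega(g)$ and $\mathbb E_0\ell(\cdot,T_k)\to\pi$ in $C^2(\overline\Omega)$. The matrices $I_k$ associated with $T_k$ therefore converge uniformly to $I_{\rm mis}$. Since $G\succ0$ on $\overline\Omega$, we have $I_k\preceq R_kG$ for some $R_k\to R$. Apply (A.5) to $T_k$ and $R_k$, and let $k\to\infty$. This bounds $\mathcal D_\Omega(g)$ by the right side of (A.4).

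The minimizing $c(Z)$ in $\mathcal D_\Omega(g)$ is bounded by $\sup|g|$. Hence
$$
\mathcal D(g)\le\mathcal D_\Omega(g)+4\sup|g|^2\,\pi(\Theta\setminus\Omega).
$$
Exhausting $\Theta$ by smooth bounded convex sets proves (A.4) for bounded $w\in C^1(\Theta)$. Such functions are dense in $L^2(\pi)$ and $\mathcal D$ is continuous, so (A.4) holds for all $w\in L^2(\pi)$. $\square$

### A.3 Proof of Proposition 3.2

Since $W\succeq2I_{\rm mis}$, we have $\xi^TW^{-1}\xi\le\frac12|\xi|^2_{I_{\rm mis}^{-1}}$. Lemma A.2 then gives
$$
\mathcal D(u+w)\le(1+R)\{\tfrac12\mathcal E(u)+\|w\|^2\}.\tag{A.10}
$$
For $g\in L^2(\pi)$ and $0<s<1$, positivity of $1-sP$ gives
$$
\langle f,(1-sP)^{-1}f\rangle\ge2\langle f,g\rangle-\langle g,(1-sP)g\rangle .
$$
Letting $s\uparrow1$, we get $S(f)\ge2\langle f,g\rangle-\mathcal D(g)$.

Take $g=(2u+f)/(1+R)$, where $u$ is bounded and $C^1$. By (A.10), $\mathcal D(g)\le\{2\mathcal E(u)+\|f\|^2\}/(1+R)$. Therefore
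$$
S(f)\ge\frac{\|f\|^2+2\{2\langle f,u\rangle-\mathcal E(u)\}}{1+R}.
$$
Taking the supremum over $u$ completes the proof. $\square$

## B Proofs for the EM Criterion

### B.1 Proof of Proposition 4.1

The assumption gives $I^{(1)}_{\rm mis}\preceq I^{(2)}_{\rm mis}$. Hence $\mathcal E_1\ge\mathcal E_2$ and $H_1\le H_2$. By Proposition 3.1, and Proposition 3.2 with $R=1$,
$$
S_1(f)\le\|f\|^2+H_1(f)\le\|f\|^2+H_2(f)\le S_2(f)+\tfrac12\|f\|^2 .
$$
Both conclusions follow. $\square$

### B.2 Proof of Proposition 4.2

A gamma variable with shape $m$ and rate $\theta^a$ has Fisher information $ma^2/\theta^2$. This equals $n/\theta^2$ for both schemes. Scheme 2 has the form (2.1), with $T=-z$ and $A=\theta-n\log\theta$.

*Scheme 1.* Write $Z=U/\sqrt\theta$, where $U\sim\mathrm{Gamma}(4n,1)$ is independent of $\theta$. For $0<s<1$ let $f=\theta^{-s/2}$, so that $Z^s=U^sf$. Then
$$
\rho^{(1)}\ge\mathrm{Corr}^2(f,Z^s)=\frac{(\mathbb EU^s)^2\,\mathrm{Var}f}{\mathbb EU^{2s}\,\mathbb Ef^2-(\mathbb EU^s\,\mathbb Ef)^2}.
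$$
As $s\uparrow1$, we have $\mathbb Ef^2=\Gamma(1-s)\to\infty$, while $\mathbb Ef=\Gamma(1-s/2)$ stays bounded. The right side tends to $(\mathbb EU)^2/\mathbb EU^2=4n/(4n+1)$. Thus $t^{(1)}_{\rm rel}\ge4n+1$. Proposition 3.1 now gives $C\ge4n$, and Theorem 3.3 gives $t^{(2)}_{\rm rel}\ge C+\frac12$.

*Scheme 2.* We use the coupling method for spectral gaps (Chen, 1994). Since $\theta|Z\sim\mathrm{Gamma}(n+1,1+Z)$, the variable $\xi=1/\theta$ evolves by
$$
\xi'=(1+U\xi)/U',
$$
with independent $U\sim\mathrm{Gamma}(n,1)$ and $U'\sim\mathrm{Gamma}(n+1,1)$. Drive two copies $\xi$ and $\tilde\xi$ by the same variables. Each step multiplies the expectation of $|\xi-\tilde\xi|^{1/2}$ by $\mathbb E(U/U')^{1/2}=\lambda_n$.

Under $\pi$ we have $\mathbb E\xi^{1/2}=\Gamma(\frac12)<\infty$. Let $f\in L_0^2$ be bounded and $\frac12$-Hölder in $\xi$. Starting the two copies independently from $\pi$ gives $\langle f,P^kf\rangle=O(\lambda_n^k)$. So the spectral measure of $f$ is carried by $[0,\lambda_n]$. Such functions are dense in $L_0^2$, and therefore $\rho^{(2)}\le\lambda_n$.

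Stirling's series gives $\log\lambda_n=-1/(4n)+O(n^{-3})$. Hence $1/(1-\lambda_n)=4n+\frac12+O(n^{-1})$, so that $C=4n+o(1)$ and $t^{(2)}_{\rm rel}=4n+\frac12+o(1)$. Together with $4n+1\le t^{(1)}_{\rm rel}\le C+1$, this gives both limits. $\square$

### B.3 Proof of Proposition 4.3

(i) Let $Z|\theta\sim\mathrm{Poisson}(\varepsilon e^\theta)$. This scheme is exponential, with $A=\theta^2/2+\varepsilon e^\theta$ and $I_{\rm mis}=\varepsilon e^\theta$. For $a>1$ choose $u_a\in C^1$ that equals $0$ on $(-\infty,a]$ and $1$ on $[a+1/a,\infty)$, with $|u_a'|\le2a$. Then
$$
\mathcal E(u_a)\le4a^2\varepsilon^{-1}e^{-a}\Pr(\theta>a),\qquad\mathrm{Var}_\pi(u_a)\ge\Pr(\theta\le a)\Pr(\theta>a+1/a).
$$
As $a\to\infty$, the ratio $\Pr(\theta>a+1/a)/\Pr(\theta>a)$ tends to $e^{-1}$. Hence $C=\infty$, and Theorem 3.3 gives $t_{\rm rel}=\infty$.

(ii) Let $\mu$ be the uniform probability measure on the circle, and let $p(z|\theta)=1+\frac12\cos(z-\omega\theta)$. The scheme is regular, with $I_{\rm mis}\equiv c\,\omega^2$ for an absolute constant $c>0$. Choose $\omega$ so that $c\,\omega^2=K$. Since $p\ge\frac12$, we have $\mathcal D(f)\ge\frac12\mathrm{Var}_\pi(f)$, and so $t_{\rm rel}\le2$. $\square$

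## C Proof of Proposition 5.1

(i) The assumptions give $I_{\rm obs}\succeq(1-R)I_{\rm aug}\succ0$ and $I_{\rm mis}\preceq\frac R{1-R}I_{\rm obs}$. For a density on an open convex set with $I_{\rm obs}\succ0$, the inequality of Brascamp and Lieb (1976) states that
$$
\mathrm{Var}_\pi(u)\le\int\nabla u^TI_{\rm obs}^{-1}\nabla u\,d\pi .
$$
Hence $C\le R/(1-R)$. Proposition 3.1 gives $t_{\rm rel}\le1/(1-R)$, that is, $\rho\le R$.

(ii) Let $\pi_0$ be $\pi$ conditioned on $\Theta_0$, and let $\mathcal D_0$ be the Dirichlet form of the same scheme under $\pi_0$. The information matrices on $\Theta_0$ are unchanged, so part (i) applies to $\pi_0$. For $0\le f\le M$,
$$
\mathcal D(f)\ge(1-\eta)\mathcal D_0(f)\ge(1-R)(1-\eta)\mathrm{Var}_{\pi_0}(f)\ge(1-R)\{\mathrm{Var}_\pi(f)-\eta M^2\}.
$$
The last step uses $\mathrm{Var}_\pi(f)\le\int(f-\mathbb E_{\pi_0}f)^2d\pi$. Since $P^2\preceq P$,
$$
\mathrm{Var}_\pi(Pf)\le\mathrm{Var}_\pi(f)-\mathcal D(f)\le R\,\mathrm{Var}_\pi(f)+(1-R)\eta M^2 .
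$$
Apply this repeatedly to $f_k=P^k(d\nu/d\pi)$. These functions take values in $[0,M]$ and satisfy $\mathrm{Var}_\pi(f_k)=\chi^2(\nu P^k\|\pi)$. As $\mathrm{Var}_\pi(f_0)\le M-1$, the bound follows. $\square$
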